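\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dif}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mD}{\mathbb D}
\newcommand{\mE}{\mathbb E}
\newcommand{\mM}{\mathbb M}
\newcommand{\mO}{\mathbb O}
\newcommand{\mS}{\mathbb S}
\newcommand{\mT}{\mathbb T}

\begin{document}

\title[A first-order derivation of the master loop equation]
{A first-order derivation of the finite $N$ master loop equation for lattice Yang-Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the finite $N$ master loop equation, as stated by
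Shen, Smith and Zhu, which covers $SO(N)$, $SU(N)$ and $U(N)$ in one
computation. Following the physicists' treatment of the unitary groups, we
shift one edge variable and differentiate once. The result is a linear map on
matrices that vanishes on the Lie algebra, and all three equations are read off
from its contractions. No Laplacian, Casimir constant or stochastic calculus is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is one of the groups $SO(N)$, $SU(N)$, $U(N)$. The purpose of
this note is to deduce the master loop equation \cite[Theorem~1.1]{SSZ} from the
invariance of Haar measure and the product rule. The $SO(N)$ case of that
theorem is due to Chatterjee \cite{Cha}, and the $SU(N)$ case to Jafarov
\cite{Jaf}.

We begin with the model. Fix $d\geq2$, $\beta\in\mathbb R$ and a finite set
$\Lambda\subset\mathbb Z^d$. A directed edge $e$ has a starting point $u(e)$ and
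a reversal $e^{-1}$. Write $E^+$ for the lexicographically increasing edges and
$E^+_\Lambda$ for those with both endpoints in $\Lambda$. A configuration is an
element $Q\in G^{E^+_\Lambda}$, extended by $Q_{e^{-1}}=Q_e^{-1}$. For a path
$\rho=e_1\cdots e_n$ put $Q_\rho=Q_{e_1}\cdots Q_{e_n}$, and put
$W_\rho=\Tr Q_\rho$ if $\rho$ is closed. A plaquette is a closed path going once
around a unit square. Let $\mathcal P^+_\Lambda$ contain one plaquette for each
unit square in $\Lambda$. The lattice Yang-Mills measure, which does not depend
on this choice, is
\begin{equation}\label{measure}
\dif\mu(Q)=Z^{-1}\exp\big(\cS(Q)\big)\prod_{e\in E^+_\Lambda}\dif\sigma(Q_e),
\qquad
\cS=N\beta\sum_{p\in\mathcal P^+_\Lambda}\operatorname{Re}W_p .
\end{equation}
Here $\sigma$ is Haar measure on $G$ and $Z$ makes $\mu$ a probability measure.
Its expectation is denoted by $\E$.

A loop is a closed path, taken up to cyclic rotation, in which no edge is
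followed (cyclically) by its reversal. Erasing such backtracks from a closed
path $\rho$ leaves a loop $[\rho]$, and $W_{[\rho]}=W_\rho$. For a loop sequence
$s=(l_1,\dots,l_m)$, let $|s|$ be its total number of edges, and let $t(e)$ be
the number of times $s$ traverses $e$ less the number of times it traverses
$e^{-1}$. Set
\[
\phi(s)=N^{-m}\,\E\big[W_{l_1}\cdots W_{l_m}\big],
\qquad
\ell(s)=\sum_{e\in E^+}t(e)^2 .
\]
The null loop has $W_\emptyset=N$, so inserting or deleting null loops does not
change $\phi$.

The equation relates $s$ to its positive and negative splittings $\mS^\pm(s)$,
twistings $\mT^\pm(s)$, mergers $\mM^\pm(s)\supset\mM_U^\pm(s)$, deformations
$\mD^\pm(s)$ and expansions $\mE^\pm(s)$. These are defined in
\ref{O1}--\ref{O5} of Section~\ref{sec:pf}. For each such operation $\mO$ we
abbreviate
\begin{equation}\label{signed}
\mO\phi(s)=\sum_{s'\in\mO^-(s)}\phi(s')-\sum_{s'\in\mO^+(s)}\phi(s').
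\end{equation}

\begin{theorem}[\cite{Cha,Jaf,SSZ}]\label{main}
Let $s=(l_1,\dots,l_m)$ be a sequence of non-null loops, and assume that
$\Lambda$ contains every vertex within distance $1$ of one of them.
For $G=SO(N)$,
\begin{equation}\label{SO}
(N-1)|s|\phi(s)=N\beta\,\mD\phi(s)+N\,\mS\phi(s)+\mT\phi(s)+\frac1N\,\mM\phi(s).
\end{equation}
For $G=SU(N)$,
\begin{equation}\label{SU}
\Big(N|s|-\frac{\ell(s)}N\Big)\phi(s)
=\frac{N\beta}2\,\mD\phi(s)+N\,\mS\phi(s)+\frac{N\beta}2\,\mE\phi(s)
+\frac1N\,\mM_U\phi(s).
\end{equation}
For $G=U(N)$,
\begin{equation}\label{U}
N|s|\phi(s)=\frac{N\beta}2\,\mD\phi(s)+N\,\mS\phi(s)+\frac1N\,\mM_U\phi(s).
\end{equation}
\end{theorem}

The arguments of \cite{Cha,Jaf} rest on Stein's exchangeable pairs, and that of
\cite{SSZ} on It\^o's formula for a Langevin dynamic. Abdelghani and Nissim
\cite{AN} simplified them to an integration by parts for the Laplace--Beltrami
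operator, and showed that the three approaches are equivalent. All three are of
second order: in effect they compute the gradient of a Wilson loop, the inner
product of two such gradients, and the Laplacian. Cao, Park and Sheffield
\cite{CPS} obtained a finer equation, attached to a single location of $s$,
through Brownian motion on $G$ and Weingarten calculus.

One derivative is enough. On the circle, for instance, the derivative of
$\exp(\mathrm in\theta+\beta\cos\theta)$ integrates to zero, and this is already
the recursion $n\phi_n=\frac\beta2(\phi_{n-1}-\phi_{n+1})$ for the Fourier
coefficients of $\exp(\beta\cos\theta)$. For matrices, we drop the trace from
one loop and differentiate in its first edge along a direction $X$. This gives
a matrix identity $L(X)=0$ for $X$ in the Lie algebra, where $L$ has the same
form for all three groups. The equations \eqref{SO}--\eqref{U} come from the
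relations $\tau_1=\tau_2$, $\tau_1=\tau_3/N$ and $\tau_1=0$ among three
contractions of $L$. We need no metric on $G$, and none of the three
computations just mentioned. The constants $N-1$, $N-\frac1N$ and $N$, which
enter \cite{SSZ} as Casimir eigenvalues, arise from one term of the product
rule. The single-location equation is obtained on the way.

The idea of varying one edge of an untraced loop and then contracting indices
is not ours. Loop equations go back to \cite{MM,Foe,Egu}, and this is how
physicists derive them. The closest accounts are those of Anderson and
Kruczenski \cite[Sec.~2.2]{AK}, for one $SU(N)$ loop, and of Kazakov and Zheng
\cite[Sec.~2.3]{KZ}, for several $U(N)$ or $SU(N)$ loops. The same device gives
the Schwinger--Dyson equations of unitary and orthogonal matrix models
\cite{CGM,GN}. For the two unitary groups our computation is an index-free form
of the one in \cite{KZ}, and the saving over it is only in bookkeeping. Neither
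\cite{AK} nor \cite{KZ} derives the $SO(N)$ equation. What we add is a
first-order proof of the whole theorem in which $SO(N)$ needs no argument of its
own: its extra terms are one more contraction of the same map. Moreover, once
loops are always cut at the vertex $u(e)$, every operation produces one of
$(a,b)$, $ab$, $a^{-1}b$ from two closed paths $a,b$. The calculation therefore
never divides into cases by orientation.

Extensions that we do not pursue include general compact groups \cite{DM}, a
coefficientwise form of the equation \cite{Lem}, and the Yang-Mills--Higgs model
\cite{SSZH}.

\section{Preliminaries}\label{sec:pre}

This section contains the linear algebra. The Lie algebra $\mfg$ of $G$ consists
of the skew-Hermitian matrices for $U(N)$, of the traceless ones among them for
$SU(N)$, and of the real ones for $SO(N)$. We write $A^{ij}$ for the entries of
a matrix $A$ and $A^{\mathsf T}$ for its transpose. Let $J_{ij}$ be the matrix
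with a $1$ in position $(i,j)$ and zeros elsewhere. For a complex-linear map
$L:M_N(\mathbb C)\to M_N(\mathbb C)$ define
\[
\tau_1(L)=\sum_{i,j}L(J_{ij})^{ij},\qquad
\tau_2(L)=\sum_{i,j}L(J_{ji})^{ij},\qquad
\tau_3(L)=\Tr L(I_N).
\]

\begin{lemma}\label{lem:alg}
If $L$ vanishes on $\mfg$, then
\[
\tau_1(L)=
\begin{cases}
\tau_2(L), & G=SO(N),\\
\tau_3(L)/N, & G=SU(N),\\
0, & G=U(N).
\end{cases}
\]
\end{lemma}

\begin{proof}
In the decomposition $A=\frac{A-A^*}2+\mathrm i\,\frac{A+A^*}{2\mathrm i}$ both
fractions are skew-Hermitian, and both are traceless if $A$ is. So in the three
cases $L$ annihilates, respectively,
\[
J_{ij}-J_{ji},\qquad J_{ij}-\tfrac1N\delta_{ij}I_N,\qquad J_{ij}.
\]
Take the $(i,j)$ entry of the image and sum over $i$ and $j$.
\end{proof}

Only two kinds of maps will occur. Summing the identities
$(AJ_{ij}B)^{ij}=A^{ii}B^{jj}$ and $(AJ_{ji}B)^{ij}=A^{ij}B^{ij}$, and using
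$\Tr(AJ_{ij})=A^{ji}$, we find their contractions:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
L(X) & \tau_1(L) & \tau_2(L) & \tau_3(L)\\ \hline
AXB & \Tr A\,\Tr B & \Tr(A^{\mathsf T}B) & \Tr(AB)\\
\Tr(AX)\,B & \Tr(AB) & \Tr(A^{\mathsf T}B) & \Tr A\,\Tr B
\end{array}
\end{equation}
The three columns correspond to the three terms of the ``magic formulas'' used
in \cite[Sec.~4]{SSZ}.

\section{Yang-Mills variation}\label{sec:var}

Fix a location $x$ in $s$, that is, one of its $|s|$ edge occurrences. Let $e$
be the directed edge at $x$. Let $l$ be the loop of $s$ containing $x$, written
as a closed path that begins with this occurrence of $e$. Loops with different
indices in $s$ count as different, even if they coincide.

For $X\in\mfg$ and $\theta\in\mathbb R$, change the configuration by
\[
Q_e\mapsto\exp(\theta X)\,Q_e,
\qquad\text{equivalently}\qquad
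Q_{e^{-1}}\mapsto Q_{e^{-1}}\exp(-\theta X),
\]
leaving the other edges alone. Write $\partial_X$ for the derivative at
$\theta=0$. Since $\sigma$ is both left and right invariant, this change
preserves the product Haar measure, whichever of $e,e^{-1}$ lies in $E^+$. Thus
for a smooth matrix-valued function $F$, the Haar integral of $F\exp(\cS)$ does
not depend on $\theta$. By compactness we may differentiate under the integral,
which gives
\begin{equation}\label{ibp}
\E\big[\partial_XF+F\,\partial_X\cS\big]=0 .
\end{equation}

A \emph{passage} of a closed path $\rho$ is a location $y$ carrying
$e^{\omega_y}$, where $\omega_y=\pm1$ (the sign notation is that of \cite{AN}).
Cut $\rho$ where this passage touches $u(e)$, namely \emph{just before $e$, or
just after $e^{-1}$}. Write $\rho=a_yb_y$ for the two pieces, and let
$c_y=b_ya_y$ be $\rho$ restarted at the cut. The change above inserts
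$\exp(\omega_y\theta X)$ at each cut, so the product rule gives
\begin{equation}\label{leibniz}
\partial_XQ_\rho=\sum_y\omega_y\,Q_{a_y}XQ_{b_y},
\qquad
\partial_XW_\rho=\sum_y\omega_y\Tr(Q_{c_y}X),
\end{equation}
where $y$ runs over the passages of $\rho$.

Below, $y\in l$ ranges over the passages of $l$, including $x$, and $y\notin l$
over the passages of the other loops of $s$. Let $V$ be the product of the
$W_{l_i}$ over all loops other than $l$. For $y\notin l$, let $V_y$ be the same
product with the loop containing $y$ also left out. Finally, $p\succ e$ means
that $p$ is a plaquette whose first edge is $e$. By the hypothesis of
Theorem~\ref{main}, all such plaquettes lie in $\Lambda$.

\begin{lemma}\label{lem:var}
Define complex-linear maps on $M_N(\mathbb C)$ by
\begin{align*}
L_1(X)&=N^{-m}\sum_{y\in l}\omega_y\,\E\big[V\,Q_{a_y}XQ_{b_y}\big],\\
L_2(X)&=N^{-m}\sum_{y\notin l}\omega_y\,\E\big[V_y\Tr(Q_{c_y}X)\,Q_l\big],\\
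L_3(X)&=N^{-m}\,\frac{N\beta}2\sum_{p\succ e}\sum_{\omega=\pm1}
\omega\,\E\big[V\Tr(Q_{p^\omega}X)\,Q_l\big].
\end{align*}
Then $L=L_1+L_2+L_3$ vanishes on $\mfg$.
\end{lemma}

\begin{proof}
Take $F=N^{-m}VQ_l$ in \eqref{ibp}. By \eqref{leibniz}, the derivative of $Q_l$
contributes $L_1(X)$ and the derivative of $V$ contributes $L_2(X)$. The terms
of $\cS$ involving $Q_e$ add up to
$\frac{N\beta}2\sum_{p\succ e}(W_p+W_{p^{-1}})$. The path $p^\omega$ has a single
passage $y$, for which $\omega_y=\omega$ and $c_y=p^\omega$. So by
\eqref{leibniz} again, $\E[F\,\partial_X\cS]=L_3(X)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:pf}

It remains to apply Lemma~\ref{lem:alg} to $L$ and to name the terms. We first
state the operations of \cite{Cha,Jaf,SSZ} at the location $x$, with $l$ rotated
to begin at $x$ as above. The letters $f,g$ denote paths, and the second
displayed occurrence of $e^{\pm1}$ in the original loop or loops is the passage
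$y$. Loops that are not mentioned stay unchanged.

\begin{enumerate}[leftmargin=*,label=(O\arabic*),itemsep=0.4em]
\item\label{O1}
\emph{Splitting} at $y\in l$, $y\neq x$. The positive splitting replaces
$l=efeg$ by $([eg],[fe])$. The negative splitting replaces $l=efe^{-1}g$ by
$([g],[f])$.

\item\label{O2}
\emph{Twisting} at $y\in l$, $y\neq x$. The negative twisting replaces $l=efeg$
by $[f^{-1}g]$. The positive twisting replaces $l=efe^{-1}g$ by
$[ef^{-1}e^{-1}g]$.

\item\label{O3}
\emph{Merger} of $l=eg$ with another loop $l'$ at a passage $y$ of $l'$. If
$l'=ef$, the positive merger replaces the two loops by $[efeg]$ and the negative
merger by $[f^{-1}g]$. If $l'=fe^{-1}$, the positive merger is $[ef^{-1}eg]$ and
the negative merger is $[fg]$. The mergers in $\mM_U^\pm$ are those that do not
reverse $f$.

\item\label{O4}
\emph{Deformation} by $p\succ e$. The positive (negative) deformation replaces
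$l$ by its positive (negative) merger with $p$. Using $p^{-1}$ would give the
same two loops.

\item\label{O5}
\emph{Expansion} by $p\succ e$. The positive expansion adjoins $p^{-1}$ to $s$,
and the negative expansion adjoins $p$.
\end{enumerate}

As in those papers, $\mO^\pm(s)$ is counted with multiplicity: its members are
indexed by the ordered pairs $(x,y)$, or by the pairs $(x,p)$. Let $\mO_x$
denote the part of the signed sum \eqref{signed} that belongs to the location
$x$, so that $\mO\phi(s)=\sum_x\mO_x$.

\begin{proof}[Proof of Theorem~\ref{main}]
The $\tau_k$ are linear and commute with $\E$, so they can be evaluated term by
term from \eqref{table}. We use $\tau_2$ only when $G=SO(N)$, and all formulas
for it refer to that case, in which $Q_a^{\mathsf T}=Q_{a^{-1}}$. For closed
paths $a,b$ based at $u(e)$ and $A=Q_a$, $B=Q_b$, the entries of \eqref{table}
are then $W_aW_b$, $W_{a^{-1}b}$ and $W_{ab}$. Because of the prefactor $N^{-m}$,
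a resulting sequence $s'$ of $m+k$ loops, null loops included, contributes
$N^k\phi(s')$.

\medskip
\textsc{Step 1.} Consider $L_1$. For $y=x$ we have $\omega_x=1$,
$a_x=\emptyset$ and $b_x=l$. For $y\neq x$, the pair $(a_y,b_y)$ is $(ef,eg)$ if
$\omega_y=1$ and $(efe^{-1},g)$ if $\omega_y=-1$. After erasing backtracks,
$(b_y,a_y)$ is therefore the splitting at $y$, of sign $\omega_y$, and
$a_y^{-1}b_y$ is the twisting at $y$, of sign $-\omega_y$. Also $a_yb_y=l$. The
first row of \eqref{table} gives
\[
\tau_1(L_1)=N\phi(s)-N\,\mS_x,\qquad
\tau_2(L_1)=\phi(s)+\mT_x,\qquad
\tau_3(L_1)=\phi(s)\sum_{y\in l}\omega_y .
\]

\textsc{Step 2.} Consider $L_2$. In the notation of \ref{O3}, $c_y=ef$ if
$\omega_y=1$ and $c_y=fe^{-1}$ if $\omega_y=-1$. So $c_yl$ is the merger at $y$
that belongs to $\mM_U^\pm$, of sign $\omega_y$, and $c_y^{-1}l$ is the other
merger, of sign $-\omega_y$. The second row of \eqref{table} gives
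\[
\tau_1(L_2)=-\frac1N\,\mM_{U,x},\qquad
\tau_2(L_2)=\frac1N\big(\mM_x-\mM_{U,x}\big),\qquad
\tau_3(L_2)=\phi(s)\sum_{y\notin l}\omega_y .
\]

\textsc{Step 3.} Consider $L_3$. By \ref{O4}, $p^\omega l$ is the deformation of
sign $\omega$. By \ref{O5}, adjoining $p^\omega$ is the expansion of sign
$-\omega$. The second row of \eqref{table} gives
\[
\tau_1(L_3)=-\frac{N\beta}2\,\mD_x,\qquad
\tau_2(L_3)=\frac{N\beta}2\,\mD_x,\qquad
\tau_3(L_3)=\frac{N^2\beta}2\,\mE_x .
\]

\textsc{Step 4.} Add Steps 1--3, noting that the signs $\omega_y$ of all the
passages of $s$ sum to $t(e)$. Lemmas~\ref{lem:alg} and~\ref{lem:var} now give
\begin{equation}\label{local}
\begin{aligned}
(N-1)\phi(s)&=N\beta\,\mD_x+N\,\mS_x+\mT_x+\frac1N\,\mM_x,
&& G=SO(N),\\
\Big(N-\frac{t(e)}N\Big)\phi(s)
&=\frac{N\beta}2\,\mD_x+N\,\mS_x+\frac{N\beta}2\,\mE_x+\frac1N\,\mM_{U,x},
\quad&& G=SU(N),\\
N\phi(s)&=\frac{N\beta}2\,\mD_x+N\,\mS_x+\frac1N\,\mM_{U,x},
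&& G=U(N).
\end{aligned}
\end{equation}
Finally, sum over the $|s|$ locations $x$, writing $e_x$ for the edge at $x$.
Since $t(e^{-1})=-t(e)$, the locations carrying a given $e\in E^+$ or its
reversal contribute $t(e)^2$ to $\sum_xt(e_x)$. Hence $\sum_xt(e_x)=\ell(s)$, and
we obtain \eqref{SO}, \eqref{SU} and \eqref{U}.
\end{proof}

\begin{remark}
The identities \eqref{local} are single-location equations in the sense of
\cite{CPS}. The distance hypothesis served only to place every $p\succ e$ inside
$\Lambda$. For arbitrary loops in $\Lambda$ the proof applies unchanged, provided
deformations and expansions are restricted to plaquettes in $\Lambda$.
\end{remark}

\end{document}
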